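\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\exc}{exc}

\title{Tur\'an's theorem in sparse random Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Tur\'an's theorem in the random Cayley graph of density $p$ on an arbitrary group of order $n$. We show that $n^{-1/2}$ is the threshold for the largest triangle-free subgraph to have about half of the edges, as it is in the binomial random graph. Eigenvalue methods stop at $n^{-1/3}$. For $K_r$ we prove Tur\'an's theorem when $p\ge Cn^{-3/(2r+3)}$, whereas eigenvalues require $p\gg n^{-1/(2r-3)}$. The results are obtained by coupling samples of common neighbourhoods with binomial random graphs and combining this with a supersaturation inequality for cliques.
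\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $\ex(\Gamma,H)$ denote the largest number of edges in an $H$-free subgraph of a graph $\Gamma$, and let $\pi(H)=1-1/(\chi(H)-1)$. A random partition of the vertices shows that $\ex(\Gamma,H)\ge\pi(H)e(\Gamma)$. We say that $\Gamma$ is \emph{$(H,\varepsilon)$-Tur\'an} if
\[
\ex(\Gamma,H)\le(\pi(H)+\varepsilon)\,e(\Gamma).
\]
Large complete graphs have this property by the theorems of Tur\'an and of Erd\H{o}s and Stone. For the binomial random graph $G(n,p)$, the case of triangles goes back to Frankl and R\"odl \cite{FR86}. After intermediate results, among them \cite{KRS04,SV03}, Conlon and Gowers \cite{CG16} and Schacht \cite{Sch16} showed that the threshold is $n^{-1/m_2(H)}$, where $m_2$ is the $2$-density. For $K_r$ this is $n^{-2/(r+1)}$. Another proof comes from the hypergraph containers of Balogh, Morris and Samotij \cite{BMS15} and of Saxton and Thomason \cite{ST15}.

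Now let $G$ be a group of order $n$. Form $S\subset G$ by including each set $\{g,g^{-1}\}$, $g\neq1$, independently with probability $p$. The \emph{random Cayley graph} joins $x$ and $y$ when $x^{-1}y\in S$. If $G$ is abelian, the \emph{random Cayley sum graph} joins distinct $x$ and $y$ when $x+y$ lies in a $p$-random subset of $G$. We write $\Gamma(G,p)$ for either graph.

Green \cite{Gre05} asked to what extent such a graph imitates the binomial one. Much of the work on this question concerns cliques and independent sets, see \cite{AP25,CFPY24,GM16}. Recently Joos, Larkin and Mattos \cite{JLM26} showed that, for $n$ prime, cliques and cycles of length between $5$ and $n/15$ appear in the random Cayley sum graph of $\Z_n$ at the same thresholds as in $G(n,p)$.

Here we address Green's question for the Tur\'an property. The proofs for $G(n,p)$ do not apply. They use events that fail with probability exponentially small in $pn^2$, while $\Gamma(G,p)$ is empty with probability at least $(1-p)^n$. As far as we know, the best available bound comes from eigenvalues. Sudakov, Szab\'o and Vu \cite{SSV05} proved Tur\'an's theorem for $K_r$ in regular graphs of density $p$ whose nontrivial eigenvalues are $o(p^{r-1}n)$. Together with the Alon--Roichman bound \cite{AR94}, this covers
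\[
p\gg(\log n/n)^{1/(2r-3)}.
\]
For triangles no argument based on these eigenvalues alone can go below $n^{-1/3}$, since Alon \cite{Alo94} constructed triangle-free Cayley graphs of that density with eigenvalues of the smallest possible order.

Our first result determines the threshold for triangles in every finite group.

\begin{theorem}[Threshold function for triangles]\label{t.triangle}
Let $H$ be a triangle or, more generally, a graph of treewidth two containing a triangle, and let $0<\varepsilon<1/12$. There are $c,C>0$ such that, for every sequence of groups $G$ of order $n\to\infty$ and every $p$ with $pn\to\infty$,
\[
\lim_{n\to\infty}\PP\big(\Gamma(G,p)\text{ is $(H,\varepsilon)$-Tur\'an}\big)=
\begin{cases}
1&\text{if }p\ge Cn^{-1/2},\\
0&\text{if }p\le cn^{-1/2}.
\end{cases}
\]
If $p\ge Cn^{-1/2}$ then, asymptotically almost surely (a.a.s.), every $2$-colouring of the edges of $\Gamma(G,p)$ also contains a monochromatic copy of $H$.
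\end{theorem}

For larger cliques we do not determine the threshold. We improve the exponent given by eigenvalues for every $r$, by a factor that tends to $3$, and we come within a factor $4/3$ of the best possible exponent.

\begin{theorem}[Cliques]\label{t.clique}
Let $r\ge3$, $\varepsilon>0$ and $\rho=\min\{r-1,\,2r/3+1\}$. There are $c,C>0$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $G$ has order $n$ and $p\ge Cn^{-1/\rho}$, then a.a.s.\ $\Gamma(G,p)$ is $(K_r,\varepsilon)$-Tur\'an.
\item If $n$ is prime, $pn\to\infty$ and $p\le cn^{-2/(r+1)}$, then a.a.s.\ the random Cayley sum graph $\Gamma$ of $\Z_n$ satisfies $\ex(\Gamma,K_r)\ge(1-\varepsilon)e(\Gamma)$.
\end{enumerate}
\end{theorem}

The same method applies to other forbidden graphs.

\begin{theorem}[General graphs]\label{t.general}
Let $H$ contain a cycle and let $\varepsilon>0$. There is $C>0$ such that $\Gamma(G,p)$ is a.a.s.\ $(H,\varepsilon)$-Tur\'an in each of the following cases:
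\begin{enumerate}[label=(\roman*)]
\item $p\ge Cn^{-1/(2m_2(H))}$;
\item $H$ has treewidth $w$ and chromatic number $w+1$, and $p\ge Cn^{-1/w}$.
\end{enumerate}
For each $w\ge2$, no exponent larger than $1/w$ works for all the graphs in \textup{(ii)}.
\end{theorem}

The proofs have two ingredients. The first is a coupling. A random sample of fewer than $\sqrt n$ common neighbours of a clique uses most generators at most once, so it spans an almost binomial random graph. By averaging over samples, theorems about $G(n,p)$ then hold inside common neighbourhoods. The second ingredient is a sparse form of the inequality of Moon and Moser \cite{MM62}, which carries an excess of edges from the whole graph to these neighbourhoods. For triangles this inequality is Goodman's count \cite{Goo59}, which Frankl and R\"odl used in $G(n,p)$. The exponent $1/(r-1)$ was reached in $G(n,p)$, up to a logarithmic factor, by Kohayakawa, R\"odl and Schacht \cite{KRS04}.

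Section~\ref{s.prelim} collects the results we quote. Section~\ref{s.entangled} describes the model we work in, which contains both kinds of Cayley graph. The coupling is proved in Section~\ref{s.tool}, and the $1$-statements and $0$-statements in Section~\ref{s.random}. The three theorems above are deduced in Section~\ref{s.examples}, and Section~\ref{s.further} lists what remains open.

\section{Preliminaries}\label{s.prelim}

For a graph $F$ containing a cycle, $m_2(F)>1$ is the maximum of $(e(F')-1)/(v(F')-2)$ over the subgraphs $F'$ with at least three vertices. In particular $m_2(K_k)=(k+1)/2$. We use the theorem of Conlon and Gowers and of Schacht with its exponential error bound.

\begin{theorem}[{\cite{CG16,Sch16}, see \cite[Theorem~2.12]{ST15}}]\label{t.cgs}
Let $F$ contain a cycle and let $\delta>0$. There are $b,K>0$ such that, whenever $KN^{-1/m_2(F)}\le p\le1$,
\[
\PP\left(\ex(G(N,p),F)>(\pi(F)+\delta)\,p\tbinom N2\right)\le\exp(-bpN^2).
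\]
\end{theorem}

Given $p$, define the \emph{discrepancy} and the \emph{$F$-excess} of a graph $\Lambda$ by
\begin{align*}
\disc(\Lambda)&=\max_{A\subset V(\Lambda)}\left|e(\Lambda[A])-p\tbinom{|A|}2\right|,\\
\exc_F(\Lambda)&=\max_{A\subset V(\Lambda)}\left(\ex(\Lambda[A],F)-\pi(F)\,p\tbinom{|A|}2\right).
\end{align*}
To treat them together, let $(\Phi,\mu)$ stand for either $(\disc,1)$ or $(\exc_F,m_2(F))$. In both cases $\Phi$ is nonnegative and changes by at most one when an edge is added or removed. Moreover, if $U$ contains each vertex independently with probability $q$, then
\begin{equation}\label{e.sample}
q^2\,\Phi(\Lambda)\le\E\,\Phi(\Lambda[U]).
\end{equation}
To see this, take the set $A$, and in the second case the $F$-free subgraph, attaining the maximum, and restrict them to $U$. Each pair of vertices survives with probability $q^2$.

\begin{lemma}\label{l.binomial}
For every $\eta>0$ there is $K$ such that, for all $N\ge0$ and $0<p\le1$,
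\[
\E\,\Phi(G(N,p))\le\eta pN^2+K^2p^{1-2\mu}.
\]
\end{lemma}

\begin{proof}
We have $\Phi\le e(G(N,p))+pN^2/2$. Hence $\E\Phi\le pN^2$, which settles the case $N\le Kp^{-\mu}$.

Suppose that $N>Kp^{-\mu}$. Then $pN>K$ and $\E\Phi^2\le2p^2N^4$. Fix a small $\delta>0$ and let $K$ be large. By Chernoff's inequality and a union bound over the $2^N$ sets $A$, we have $\disc\le\delta pN^2$ with probability at least $1-\delta$. On this event every set of at most $\delta N$ vertices spans at most $2\delta pN^2$ edges. When $\Phi=\exc_F$, Theorem~\ref{t.cgs} applies to each larger set, with total failure probability at most $2^N\exp(-b\delta^2pN^2)\le\delta$. So in both cases $\Phi\le2\delta pN^2$ with probability at least $1-2\delta$. By the Cauchy--Schwarz inequality, $\E\Phi\le(2\delta+2\sqrt\delta)pN^2$.
\end{proof}

A \emph{$w$-tree} is obtained from $K_{w+1}$ by repeatedly adding a vertex joined to a $w$-clique. A graph has treewidth at most $w$ if it is a subgraph of a $w$-tree. The \emph{join} $K_j+F$ consists of disjoint copies of $K_j$ and $F$ together with all edges between them.

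We will also need Freiman's lemma \cite[Lemma~5.13]{TV06}: a set $P$ of $r$ points whose affine span is $\Q^d$ satisfies $|P+P|\ge(d+1)r-\binom{d+1}2$.

\section{Entangled graphs}\label{s.entangled}

We work in the model of Conlon, Fox, Pham and Yepremyan \cite{CFPY24}.

\begin{definition}[Entangled graph]
Let $V$ be a set of size $n$. A colouring $\kappa$ of the pairs of $V$ is \emph{$\Delta$-bounded} if each vertex lies in at most $\Delta$ pairs of any one colour. Select each colour independently with probability $p$. The \emph{entangled graph} $\Gamma=\Gamma_\kappa(p)$ consists of the pairs whose colour is selected.
\end{definition}

From now on $\Delta$ is fixed and $\Gamma$ is such a graph, with $\kappa$ and $p$ depending on $n$. Implicit constants may depend on $\Delta$ and on other fixed parameters, but never on $\kappa$, $n$ or $p$.

\begin{lemma}\label{l.conc}
Let $f$ be a function of graphs on $V$ which changes by at most one when an edge is added or removed. If $pn\to\infty$, then a.a.s.\ $f(\Gamma)=\E f(\Gamma)+o(pn^2)$.
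\end{lemma}

\begin{proof}
Let $s_\gamma\le\Delta n/2$ be the number of pairs of colour $\gamma$. By the Efron--Stein inequality, the variance of $f(\Gamma)$ is at most $p\sum_\gamma s_\gamma^2\le\Delta pn^3/4=o(p^2n^4)$.
\end{proof}

A tuple of distinct vertices is \emph{rainbow} if its pairs have distinct colours. Let $R_i$ be the set of rainbow $i$-tuples, so that $R_0$ consists of the empty tuple.

\begin{definition}[Links]
For $z=(z_1,\dots,z_i)\in R_i$, let $V(z)=\{x:(z,x)\in R_{i+1}\}$. For $x\in V(z)$, let $D(x)=\{\kappa(z_1x),\dots,\kappa(z_ix)\}$. The \emph{link} of $z$ is
\[
L(z)=\{x\in V(z):\text{ all colours in $D(x)$ are selected}\}.
\]
A pair $xy$ in $V(z)$ is \emph{generic} if $(z,x,y)\in R_{i+2}$.
\end{definition}

We write $\PP_z$ and $\E_z$ for probability and expectation conditioned on $z$ spanning a clique of $\Gamma$. Note that $D(x)$ consists of $i$ colours, none of which appears inside $z$.

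\begin{lemma}\label{l.links}
Fix $i\ge0$ and let $z\in R_i$.
\begin{enumerate}[label=(\alph*)]
\item Each colour belongs to $D(x)$ for at most $i\Delta$ vertices $x$.
\item Each set $X\subset V(z)$ contains $O(|X|)$ pairs that are not generic.
\item Let $1\le m\le np^i$. Let $U$ contain each vertex of $V(z)$ with probability $q=m/(np^i)$, independently of everything else, and put $X=U\cap L(z)$. Then
\[
\E_z|X|\le m,\qquad\E_z|X|^2=O(m^2),\qquad\E_z(|X|-m)_+=O(\sqrt m).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\kappa$ is $\Delta$-bounded. If $xy$ is not generic, then $D(x)$ meets $D(y)$, or $\kappa(xy)$ appears inside $(z,x)$, or it appears inside $(z,y)$. In the first two cases there are $O(1)$ choices of $y$ for each $x$. In the third there are $O(1)$ choices of $x$ for each $y$. This gives (b). Finally, $|X|$ is a sum of at most $n$ indicators of mean $m/n$. By (a), each is independent of all but $O(1)$ of the others, so the variance is $O(m)$. This gives (c).
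\end{proof}

\section{Main tool and proof}\label{s.tool}

The next theorem shows that a sample of a link is close to a binomial random graph when it is a small part of the link and has between $1/p$ and $\sqrt n$ vertices.

\begin{theorem}[Coupling in links]\label{t.coupling}
Let $z$, $m$, $q$, $U$ and $X$ be as in Lemma~\ref{l.links}. Under $\PP_z$ there is a random graph $\Lambda$ on $X$ which, given $X$, is binomial with edge probability $p$, and which satisfies
\[
\E_z\big|E(\Lambda)\,\triangle\,E(\Gamma[X])\big|=O\left(m+pm^2\Big(q+\frac{m^2}n\Big)\right).
\]
\end{theorem}

\begin{proof}
Reveal $U$. Then expose the colours inside $z$ and the colours in $D(u)$ for $u\in U$, that is, reveal which of them are selected. This determines $X$. Call a pair in $X$ \emph{good} if it is generic, its colour is not exposed, and no other generic pair in $X$ has the same colour. Given what has been revealed, the good pairs belong to $\Gamma$ independently with probability $p$. Let $\Lambda$ agree with $\Gamma$ on the good pairs, and decide every other pair of $X$ by a new coin of bias $p$. Then $\Lambda$ has the required distribution.

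By Lemma~\ref{l.links}, pairs that are not generic contribute $O(m)$ to the expectation. Fix a generic pair $xy$ in $V(z)$. Let $\mathcal E$ be the event that $x,y\in X$, and let $\mathcal E'$ be the event that, in addition, $xy$ is an edge of $\Gamma$. Since $(z,x,y)$ is rainbow,
\[
\PP_z(\mathcal E)=(m/n)^2\qquad\text{and}\qquad\PP_z(\mathcal E')=p(m/n)^2.
\]
We claim that, given either event, $xy$ fails to be good with probability $O(q+m^2/n)$.

Let $W$ be the set of $u\in V(z)\setminus\{x,y\}$ such that $D(u)$ meets $D(x)\cup D(y)\cup\{\kappa(xy)\}$, or one of $ux$ and $uy$ has colour $\kappa(xy)$. Then $|W|=O(1)$, so $U$ meets $W$ with conditional probability $O(q)$. If $U$ misses $W$, then $\kappa(xy)$ is not exposed, and every other pair of that colour in $X$ avoids $W\cup\{x,y\}$. There are at most $\Delta n/2$ generic pairs $x'y'$ of colour $\kappa(xy)$ which avoid $W\cup\{x,y\}$. For each of them, the event $x',y'\in X$ has probability $(m/n)^2$ and is independent of $\mathcal E$ and of $\mathcal E'$. A union bound proves the claim.

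The graphs $\Lambda$ and $\Gamma[X]$ can differ at $xy$ only if this pair is not good and is an edge of one of them. By the claim, this has probability $O\big(p(m/n)^2(q+m^2/n)\big)$. Summing over the at most $n^2$ generic pairs completes the proof.
\end{proof}

\begin{corollary}\label{c.links}
Fix $i\ge0$ and let $\rho=\max\{i+\mu,2\mu\}$. If $np^\rho\to\infty$ then, uniformly in $z\in R_i$,
\[
\E_z\,\Phi(\Gamma[L(z)])=o(n^2p^{2i+1}).
\]
\end{corollary}

\begin{proof}
Put $t=(np^\rho)^{1/4}$ and $m=tp^{-\mu}$. Then $q\le t^{-3}$, $m^2/n\le t^{-2}$ and $pm\ge t$, so the error in Theorem~\ref{t.coupling} is $o(pm^2)$. By Lemmas~\ref{l.binomial} and~\ref{l.links}(c), for each fixed $\eta>0$,
\[
\E_z\Phi(\Lambda)\le\eta p\,\E_z|X|^2+K^2p^{1-2\mu}\le\big(O(\eta)+K^2t^{-2}\big)pm^2.
\]
Hence $\E_z\Phi(\Gamma[X])=o(pm^2)$. Apply \eqref{e.sample} to $\Gamma[L(z)]$ and note that $pm^2/q^2=n^2p^{2i+1}$.
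\end{proof}

\section{Thresholds in entangled graphs}\label{s.random}

\subsection{Counting cliques}

Let $J$ be a spanning subgraph of $\Gamma$, chosen as an arbitrary function of $\Gamma$. Let $\K_i=\K_i(J)$ be the set of tuples in $R_i$ that span a clique of $J$. For $z\in\K_i$, put
\[
A(z)=\{x:(z,x)\in\K_{i+1}\}\subset L(z).
\]
Write $M_i=n^ip^{\binom i2}$, so that $M_{i+1}=M_i\,np^i$ and $M_{i+2}=M_i\,n^2p^{2i+1}$. Define
\[
N_i=\frac{\E|\K_i|}{M_i}\qquad\text{and}\qquad Q_i=\frac1{M_i}\,\E\sum_{z\in\K_i}\left(\frac{|A(z)|}{np^i}\right)^2.
\]
Thus $N_1=1$ and $N_2=2\,\E e(J)/(pn^2)$. A rainbow $i$-tuple spans a clique of $\Gamma$ with probability $p^{\binom i2}$. Therefore, for any nonnegative random variables $Y_z$,
\begin{equation}\label{e.roots}
\frac1{M_i}\,\E\sum_{z\in\K_i}Y_z\le\max_{z\in R_i}\E_zY_z.
\end{equation}
In particular $N_i\le1$, and $Q_i=O(1)$ when $np^i\ge1$. The Cauchy--Schwarz inequality gives
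\begin{equation}\label{e.cs}
N_{i+1}^2\le N_iQ_i.
\end{equation}
Finally, let $T_i=T_i(J)$ be the number of $(z,x,y)\in R_{i+2}$ such that $z\in\K_i$, both $x$ and $y$ lie in $A(z)$, and $xy$ is an edge of $\Gamma$.

\begin{lemma}[Sparse Moon--Moser inequality]\label{l.mm}
If $i\ge1$ and $np^{i+1}\to\infty$, then
\[
Q_i-o(1)\le\frac{\E T_i}{M_{i+2}}\le\frac{iN_{i+2}+N_{i+1}}{i+1}+o(1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l.links}(b), each $z\in\K_i$ contributes at least
\[
p|A(z)|^2-2\disc(\Gamma[L(z)])-O(|L(z)|)
\]
to $T_i$. Under $\PP_z$ the last two terms have expectation $o(n^2p^{2i+1})$, by Corollary~\ref{c.links} and because $\E_z|L(z)|\le np^i$. The first inequality now follows from \eqref{e.roots}.

For $u\in\K_{i+1}$ and $y\in L(u)$, let $s(u,y)$ be the number of indices $a$ such that $y$ is adjacent in $J$ to every entry of $u$ other than $u_a$. By symmetry in the entries of $u$, the sum of all the numbers $s(u,y)$ is $(i+1)T_i$. If $y\in A(u)$ then $s(u,y)=i+1$, and otherwise $s(u,y)\le1$. Hence
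\[
(i+1)T_i\le i|\K_{i+2}|+np^{i+1}|\K_{i+1}|+\sum_{u\in\K_{i+1}}\big(|L(u)|-np^{i+1}\big)_+.
\]
By \eqref{e.roots} and Lemma~\ref{l.links}(c) with $q=1$, the last sum has expectation $o(M_{i+2})$.
\end{proof}

Iterating the lemma shows that a dense subgraph is also dense inside the sets $A(z)$.

\begin{lemma}\label{l.iterate}
Let $j\ge1$ and $np^{j+1}\to\infty$. Suppose that $N_2\to1-\theta$ with $\theta<1/(j+1)$. Then $\liminf Q_j>0$ and
\[
N_{j+2}\ge\left(1-\frac\theta{1-j\theta}\right)Q_j-o(1).
\]
In particular, $\liminf N_{j+2}>0$.
\end{lemma}

\begin{proof}
We may pass to a subsequence along which all the $N_i$ and $Q_i$ involved converge, and we denote the limits by the same symbols. We have
\begin{equation}\label{e.ind}
N_{i+1}\ge(1-i\theta)N_i>0
\end{equation}
for $i=1$. Suppose that \eqref{e.ind} holds for some $i\le j$. By \eqref{e.cs}, $Q_i\ge(1-i\theta)N_{i+1}>0$. Lemma~\ref{l.mm} then gives
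\[
N_{i+2}\ge\frac{(i+1)Q_i-N_{i+1}}i\ge\frac{1-(i+1)\theta}{1-i\theta}\,Q_i\ge(1-(i+1)\theta)N_{i+1}.
\]
So \eqref{e.ind} holds for $i+1$. The step $i=j$ contains the assertions of the lemma.
\end{proof}

\begin{lemma}\label{l.tree}
Let $H$ have treewidth at most $w$. If $J$ is always $H$-free and $np^w\to\infty$, then $N_{w+1}\to0$.
\end{lemma}

\begin{proof}
Fix a $w$-tree containing $H$, with $h$ vertices. Start with the family of vertex sets of the tuples in $\K_{w+1}$. While some $w$-set lies in at least one but fewer than $h$ members, delete those members. If a nonempty family remained, we could embed the $w$-tree in $J$ one vertex at a time, sending each of its $(w+1)$-cliques to a member. So everything is deleted. Each $w$-set used in the process is a rainbow clique of $J$, whence $|\K_{w+1}|=O(|\K_w|)$. Thus $N_{w+1}=O(N_w/(np^w))$.
\end{proof}

\subsection{$1$-statement}

Let $\ex_2(\Gamma,H)$ be the largest number of edges in a union of two $H$-free subgraphs of $\Gamma$.

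\begin{theorem}\label{t.one}
For every $\varepsilon>0$, each of the following holds a.a.s., with a constant $C$ depending only on $H$, $\Delta$ and $\varepsilon$.
\begin{enumerate}[label=(\alph*)]
\item Let $H$ have treewidth at most $w$, where $w\ge2$. If $p\ge Cn^{-1/w}$, then $\ex(\Gamma,H)\le(1-1/w+\varepsilon)e(\Gamma)$.
\item Let $H=K_j+F$, where $j\ge0$ and $F$ contains a cycle, and let
\[
\rho=\max\{j+m_2(F),\,2m_2(F)\}.
\]
If $p\ge Cn^{-1/\rho}$, then $\Gamma$ is $(H,\varepsilon)$-Tur\'an.
\item Let $H$ have treewidth at most two. If $p\ge Cn^{-1/2}$, then $\ex_2(\Gamma,H)\le(\sqrt{2/3}+\varepsilon)e(\Gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each assertion has the form $f(\Gamma)\le(\beta+\varepsilon)e(\Gamma)$ for $p\ge Cn^{-1/\rho}$, with $\rho\ge2$. It is enough to show that
\begin{equation}\label{e.goal}
\E f(\Gamma)\le(\beta+o(1))\,pn^2/2\qquad\text{whenever }np^\rho\to\infty.
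\end{equation}
Indeed, there is then a constant $C$ such that $\E f(\Gamma)\le(\beta+\varepsilon/2)pn^2/2$ for all $n$, $\kappa$ and $p\ge Cn^{-1/\rho}$. Otherwise, counterexamples for $C=1,2,\dots$ would form a sequence violating \eqref{e.goal}. Lemma~\ref{l.conc}, applied to $f$ and to the number of edges, then gives the assertion.

In (a) and (b), let $J$ be a largest $H$-free subgraph of $\Gamma$. If \eqref{e.goal} fails, then along a subsequence $N_2\to1-\theta>\beta$.

(a) Here $\theta<1/w$. Lemma~\ref{l.iterate} with $j=w-1$ gives $\liminf N_{w+1}>0$, contradicting Lemma~\ref{l.tree}.

(b) If $j=0$, then \eqref{e.goal} follows from Corollary~\ref{c.links} with $i=0$ and $\Phi=\exc_F$. Let $j\ge1$ and $r=\chi(H)=j+\chi(F)$. Then $\theta<1/(r-1)\le1/(j+1)$. For every $z\in\K_j$ the graph $J[A(z)]$ is $F$-free. So the number of tuples in $\K_{j+2}$ that begin with $z$ is at most
\[
2e(J[A(z)])\le\pi(F)\,p|A(z)|^2+2\exc_F(\Gamma[L(z)]).
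\]
By \eqref{e.roots} and Corollary~\ref{c.links}, $N_{j+2}\le\pi(F)Q_j+o(1)$. This contradicts Lemma~\ref{l.iterate}, because
\[
1-\frac\theta{1-j\theta}>1-\frac1{r-1-j}=\pi(F).
\]

(c) Let $J_1$ and $J_2$ be edge-disjoint $H$-free subgraphs whose union is largest, and put $\alpha_s=N_2(J_s)$. Consider a rainbow triangle of $\Gamma$ contained in neither subgraph. At most one of its vertices has both of its edges in the same $J_s$. Counting ordered triples, we get
\[
3\big(T_1(J_1)+T_1(J_2)\big)\le|\K_3(\Gamma)|+2|\K_3(J_1)|+2|\K_3(J_2)|.
\]
Take expectations and divide by $M_3$. By Lemma~\ref{l.mm} and \eqref{e.cs}, the left side is at least $3(\alpha_1^2+\alpha_2^2)-o(1)$. By Lemma~\ref{l.tree}, the right side is at most $1+o(1)$. Hence $\alpha_1+\alpha_2\le\sqrt{2/3}+o(1)$, which is \eqref{e.goal}.
\end{proof}

\subsection{$0$-statement}

We use the deletion method. Repeated colours need some care: in a Cayley graph of $\Z_3^k$, for instance, every edge lies in a triangle however small $p$ is.

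\begin{proposition}[$0$-statement for triangles]\label{p.triangle}
There is $c=c(\Delta)>0$ such that, if $pn\to\infty$ and $p\le cn^{-1/2}$, then a.a.s.
\[
\ex(\Gamma,K_3)\ge\left(\frac12+\frac1{4\Delta+4}\right)e(\Gamma).
\]
\end{proposition}

\begin{proof}
The pairs of a given colour form a graph of maximum degree at most $\Delta$, whose vertices split into $\Delta+1$ independent sets. Divide these sets at random into two groups whose numbers of sets differ by at most one. This shows that the colour class has a bipartite subgraph with at least a fraction $1/2+1/(2\Delta+2)$ of its edges. Keep such a subgraph for each selected colour, so that no monochromatic triangle remains.

At most $\Delta n^2$ triples of vertices have exactly two colours. Hence the expected number of remaining triangles is at most
\[
n^3p^3/6+\Delta n^2p^2\le(c^2/6+o(1))\,pn^2.
\]
Delete an edge from each, take $c$ small and apply Lemma~\ref{l.conc}.
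\end{proof}

Let $B_{w,b}$ be the join of $K_w$ with $b$ isolated vertices, which we call its \emph{pages}. It is a $w$-tree of chromatic number $w+1$.

\begin{proposition}[$0$-statement for $w$-trees]\label{p.book}
For all $w\ge2$ and $\delta,\varepsilon>0$ there is $b$ such that, if $pn\to\infty$ and $p\le n^{-1/w-\delta}$, then a.a.s.\ $\ex(\Gamma,B_{w,b})\ge(1-\varepsilon)e(\Gamma)$.
\end{proposition}

\begin{proof}
Call a pair $uv$ \emph{heavy} if $\kappa(ux)=\kappa(vx)$ for more than $K=4\Delta/\varepsilon$ vertices $x$. There are at most $\Delta n^2/K$ heavy pairs. By Lemma~\ref{l.conc}, a.a.s.\ at most $\varepsilon e(\Gamma)$ edges are heavy. Delete them.

Suppose that a copy of $B_{w,b}$ remains, and let $z_1,\dots,z_w$ be its copy of $K_w$. For all but $Kw^2$ of its pages $x$, the $w$ colours $\kappa(z_ax)$ are distinct. The colour set of a page meets those of at most $w^2\Delta$ pages. Fix an integer $s>1/\delta$. If $b$ is large, we can thus choose $s$ pages whose edges have $ws$ distinct colours. The expected number of such configurations in $\Gamma$ is at most $n^{w+s}p^{ws}\le n^{w-\delta ws}=o(1)$.
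\end{proof}

\section{Families of examples}\label{s.examples}

\subsection{Cayley graphs of finite groups}

The random Cayley graph is the entangled graph of the $2$-bounded colouring $\kappa(xy)=\{x^{-1}y,y^{-1}x\}$. The random Cayley sum graph is that of the $1$-bounded colouring $\kappa(xy)=x+y$. So Section~\ref{s.random} applies to both with $\Delta=2$, and the constants do not depend on the group.

\begin{proof}[Proof of Theorem~\ref{t.triangle}]
Here $\chi(H)=3$ and $\pi(H)=1/2$. The $1$-statement is Theorem~\ref{t.one}(a). The $0$-statement follows from Proposition~\ref{p.triangle}, since a triangle-free graph is $H$-free. The last assertion follows from Theorem~\ref{t.one}(c), since $\sqrt{2/3}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.clique}\textup{(i)}]
The value $\rho=r-1$ is given by Theorem~\ref{t.one}(a). The minimum is $2r/3+1$ only when $r\ge6$. In that case let $k=\lfloor2r/3\rfloor$ and apply Theorem~\ref{t.one}(b) to $K_{r-k}+K_k$. As $(2r-2)/3\le k\le2r/3$, we have
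\[
r-k+m_2(K_k)=r-\frac{k-1}2\le\frac{2r}3+\frac56
\qquad\text{and}\qquad
2m_2(K_k)=k+1\le\frac{2r}3+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.general}]
Part (i) is Theorem~\ref{t.one}(b) with $j=0$, and part (ii) is Theorem~\ref{t.one}(a). The last assertion follows from Proposition~\ref{p.book}.
\end{proof}

Theorem~\ref{t.one}(b) also comes close to the binomial threshold for other graphs. For the wheel $K_1+C_\ell$ it gives $\rho=2+2/(\ell-2)$, while the $2$-density of the wheel is at least $2+1/(\ell-1)$.

\subsection{Sum graphs of prime order}

It remains to prove the lower bound for cliques. As in \cite{Gre05,JLM26}, we classify cliques by the linear relations among their sums.

\begin{proof}[Proof of Theorem~\ref{t.clique}\textup{(ii)}]
For an $r$-tuple $x$ of distinct elements of $\Z_n$, let $\Sigma$ be the set of equations $x_a+x_b=x_{a'}+x_{b'}$, with $a\ne b$ and $a'\ne b'$, that it satisfies. There are $O(1)$ possibilities for $\Sigma$. When $n$ is large, every system made of such equations and of equations $x_a=x_b$ has the same rank over $\Z_n$ and over $\Q$.

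The solution space of $\Sigma$ contains $x$ and the constant vectors, so it has dimension $d+1$ for some $1\le d\le r-1$. Extend the all-ones vector to a basis of the rational solution space. The $a$-th coordinates of the other $d$ basis vectors define a point $P_a\in\Q^d$, and $P_1,\dots,P_r$ have affine span $\Q^d$. An equation of either type that holds for these points does not increase the rank of $\Sigma$, so it holds for $x$. Thus the points are distinct, and they have as many sums of two different elements as $x$ has. By Freiman's lemma, after discarding the $r$ sums $2P_a$, this number is at least $dr-\binom{d+1}2$.

At most $n^{d+1}$ tuples have a given $\Sigma$. The expected number of copies of $K_r$ is therefore
\[
O\left(\max_{1\le d\le r-1}n^{d+1}p^{\,dr-\binom{d+1}2}\right).
\]
The logarithm of the expression inside is convex in $d$, so the maximum is attained at $d=1$ or at $d=r-1$. The two values are
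\[
n^2p^{r-1}=o(pn^2)\qquad\text{and}\qquad pn^2\big(np^{(r+1)/2}\big)^{r-2}\le c^2pn^2,
\]
provided $c\le1$. Delete an edge from each copy, take $c$ small and apply Lemma~\ref{l.conc}.
\end{proof}

\section{Further research}\label{s.further}

For $r\ge4$, Theorem~\ref{t.clique} leaves a gap. We expect that $p\ge Cn^{-2/(r+1)}$ suffices in every group. The first open case is $K_4$, where the threshold for the sum graph of $\Z_n$, $n$ prime, lies between $n^{-2/5}$ and $n^{-1/3}$. The loss comes from the term $m^2/n$ in Theorem~\ref{t.coupling}. A sample of many more than $\sqrt n$ vertices has more pairs than the group has elements, and its edges can no longer be treated as independent.

Even for triangles, the argument at density $n^{-1/2}$ controls only pairs of edges. It does not show that a nearly extremal triangle-free subgraph is close to bipartite. Nor does it give the triangle removal lemma, or Ramsey's theorem with three or more colours. It would be interesting to know whether these hold in random Cayley graphs at the same density.

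\end{document}
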